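# A Short Proof of the Sampling Theorem for Streams of Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tur, Eldar and Friedman showed that a periodic stream of $L$ pulses of known shape is determined by $2L$ samples, for every sampling kernel that passes exactly $2L$ consecutive harmonics present in the pulse. The usual proof reconstructs the signal: it inverts a Vandermonde system and then invokes the correctness of Prony's method. We give a self-contained proof that uses no matrices and no result from spectral estimation. The samples form a sum of exponentials whose coefficients are again sums of exponentials, and one elementary identity, used twice, gives uniqueness. The same argument covers finite and infinite streams. We also derive the optimal kernel coefficients in noise from two elementary inequalities, without matrix inversion or the Karush–Kuhn–Tucker (KKT) conditions.

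## I. Introduction

A sampling theorem says when a list of numbers determines a continuous-time signal. For bandlimited signals the required rate is set by the bandwidth. Streams of short pulses, as found in radar and ultrasound, have very large bandwidth but only two unknowns per pulse, a delay and an amplitude. The finite rate of innovation (FRI) framework of Vetterli, Marziliano and Blu [2] samples such signals at a rate set by the number of unknowns.

Periodic streams were treated in [2] with an ideal lowpass filter. Compactly supported kernels that reproduce polynomials or exponentials followed in [3]. The main theorem of Tur, Eldar and Friedman [1, Theorem 1] gives a general condition on the kernel under which a periodic stream is determined by $2L$ samples. They satisfy this condition with their compactly supported Sum of Sincs (SoS) kernels, and extend the result to finite and infinite streams.

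The proof in [1] has two stages. The first computes Fourier coefficients from the samples through a left inverse of a Vandermonde matrix. The second recovers the pulses from these coefficients and is cited from the spectral estimation literature. When written out, as in [7, Section II], it involves a rank theorem for a Toeplitz matrix, root finding, and a second Vandermonde system. Later treatments [5], [6] keep this division.

Here we prove uniqueness without reconstructing the signal. We subtract two streams that have the same samples. The delays of the difference can be regarded as known, and the two stages then become the same problem: a sum of $J$ exponentials that vanishes at $J$ consecutive integers must have zero coefficients. This follows from a one-line identity. The ingredients are classical, and our contribution is to reduce the proof to them. We retain arbitrary pulse shapes, complex amplitudes, the full class of kernels and the critical number of samples, and we assume no separation between delays.

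Section II proves the main theorem and introduces the SoS kernels. Sections III and IV treat finite and infinite streams. Section V compares the argument with earlier ones and credits its ingredients. The Appendix proves the result on noise. Theorems 1–4 are numbered as in [1].

## II. Periodic Stream of Pulses

### A. Problem Formulation

We write $\langle u,v\rangle=\int u^*(t)v(t)\,dt$ and $H(\omega)=\int h(t)e^{-j\omega t}dt$, and similarly for other Fourier transforms. Bold letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $u_+=\max(u,0)$. The period $\tau$ and the pulse $h$, which may be a Dirac impulse, are known. Put $\omega_0=2\pi/\tau$.

A finite stream and its periodic extension are

$$
\tilde x(t)=\sum_{l=1}^{L}a_l\,h(t-t_l),\qquad x(t)=\sum_{m\in\mathbb Z}\tilde x(t-m\tau), \tag{1}
$$

with unknown $a_l\in\mathbb C$ and $t_l\in[0,\tau)$. We observe

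$$
c[n]=\langle s(t-nT),x(t)\rangle,\qquad n=0,\dots,N-1. \tag{2}
$$

Let $\mathcal K$ be a set of $M$ consecutive integers. The conditions of [1] on the pulse and the kernel are, for integer $k$,

$$
H(k\omega_0)\neq0\ \text{ for }k\in\mathcal K,\qquad\quad S(k\omega_0)\ne0\iff k\in\mathcal K. \tag{3}
$$

The sampling period must not alias these harmonics onto one another. With $\zeta=e^{j\omega_0T}$, we require that

$$
\text{the numbers }\zeta^k,\ k\in\mathcal K,\text{ are distinct.} \tag{4}
$$

This holds whenever $T>0$ and $(M-1)T<\tau$, and in particular for $T=\tau/N$ with $N\ge M$.

Condition (4) is implicit in [1], since otherwise the matrix inverted there has two equal columns. It cannot simply be omitted. For example, take $T=\tau$, $h=\delta$, $L=1$, $\mathcal K=\{0,1\}$ and $S(0)=S(\omega_0)=\tau$. By (8) below, every sample equals $a_1(1+e^{-j\omega_0t_1})$, which is $2$ for both $(a_1,t_1)=(1,0)$ and $(1+j,\tau/4)$.

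### B. Uniqueness From the Samples

We need one fact about sums of exponentials.

**Lemma 1.** *Let $f[n]=\sum_{i=1}^{J}d_iz_i^n$, where the nodes $z_i\in\mathbb C$ are distinct and nonzero. If $f$ vanishes at $J$ consecutive integers, then every $d_i$ is zero.*

*Proof.* For any polynomial $Q(z)=\sum_mq_mz^m$,

$$
\sum_m q_m f[n+m]=\sum_{i=1}^{J}d_i\,Q(z_i)\,z_i^n. \tag{5}
$$

Let $n$ be the first of the $J$ zeros, and take $Q(z)=\prod_{i\ne l}(z-z_i)$, which has degree $J-1$. The left side is zero, and the right side is a nonzero multiple of $d_l$. ∎

To compute the samples, move the periodization in (2) from the signal to the kernel:

$$
c[n]=\langle p(t-nT),\tilde x(t)\rangle,\qquad p(t)=\sum_{m\in\mathbb Z}s(t+m\tau). \tag{6}
$$

The $k$th Fourier coefficient of $p$ is $b_k=\frac1\tau\int_0^\tau p(t)e^{-jk\omega_0t}dt=S(k\omega_0)/\tau$. Thus (3) says that

$$
p(t)=\sum_{k\in\mathcal K}b_ke^{jk\omega_0t},\qquad b_k\neq0. \tag{7}
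$$

Substituting (7) into (6) and writing $z_l=e^{-j\omega_0t_l}$ gives

$$
c[n]=\sum_{k\in\mathcal K}b_k^*H(k\omega_0)\Big(\sum_{l}a_lz_l^{\,k}\Big)(\zeta^k)^n. \tag{8}
$$

Now let $N\ge M\ge2L$, and suppose that two streams have the same samples. Subtract them and merge equal delays. The difference has zero samples and $J\le2L\le M$ distinct delays in $[0,\tau)$. Its nodes $z_i$ are therefore distinct. Call its amplitudes $d_i$, and apply (8) to it.

1. As a function of $n$, (8) is a sum of $M$ exponentials with the distinct nodes $\zeta^k$, and it vanishes for $n=0,\dots,M-1$. By Lemma 1 its coefficients are zero. Since $b_k^*H(k\omega_0)\ne0$, we get $\sum_id_iz_i^k=0$ for all $k\in\mathcal K$.
2. As a function of $k$, this last expression is a sum of $J$ exponentials that vanishes at $M\ge J$ consecutive integers. By Lemma 1, every $d_i$ is zero.

The two streams are therefore equal, which proves the main theorem.

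**Theorem 1.** *Let $x$ be a $\tau$-periodic stream of $L$ pulses as in (1). Let $\mathcal K$ be a set of consecutive integers, and assume (3) and (4). If $N\ge|\mathcal K|\ge2L$, then the samples (2) uniquely determine $x$. They also determine its delays and amplitudes, once equal delays are merged and zero amplitudes are discarded.*

### C. Scope of the Argument

*Convergence.* The interchanges leading to (6) and (7) are exact for the partial sums over $|m|\le m_0$. Suppose that $h$ is integrable or is a finite measure, and that the partial sums defining $p$ are uniformly bounded and converge pointwise to a continuous function. Dominated convergence then justifies both limits. Equation (7) holds everywhere, because a continuous periodic function is determined by its Fourier coefficients. This covers continuous kernels of decay $O(|t|^{-1-\epsilon})$ and the SoS kernels below. It also covers the lowpass kernel $\sin(\pi Mt/\tau)/(\pi t)$ with $M$ odd, for which the tails of the series alternate.

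For any other pair $(s,h)$, filtering is understood as in [1]: it multiplies the $k$th Fourier coefficient of $x$ by $S^*(k\omega_0)$. Unfolding the integral over one period shows that this coefficient is

$$
X[k]=\frac1\tau H(k\omega_0)\sum_la_lz_l^k. \tag{9}
$$

We obtain (8) again. Since the proof uses only (8), no pulse or kernel allowed in [1] is lost.

*Nonuniform sampling.* At a sampling instant $u$, the factor $\zeta^n$ in (8) becomes $w=e^{j\omega_0u}$. Up to a power of $w$, the sample is then a polynomial in $w$ of degree less than $M$. If it vanishes at $M$ instants that are distinct modulo $\tau$, its coefficients are zero. This replaces step 1, and step 2 is unchanged.

*Reconstruction.* The theorem does not need an algorithm, but (5) also justifies the usual one. When the nodes are known, the choice of $Q$ in Lemma 1 gives each coefficient explicitly. Applied to (8), it yields $y_k=\sum_la_lz_l^k$ for $k\in\mathcal K$. Take the $z_l$ distinct and the $a_l$ nonzero. By (5) and Lemma 1, a polynomial $Q$ of degree at most $L$ satisfies $\sum_mq_my_{k+m}=0$ for the first $L$ indices $k\in\mathcal K$ exactly when it vanishes at every $z_l$. The monic solution of least degree is therefore $\prod_l(z-z_l)$. Its roots give the delays, and (5) then gives the amplitudes. This is Prony's method [9].

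### D. Compactly Supported Sampling Kernels

Choose any nonzero $b_k$, $k\in\mathcal K$, and define $p$ by (7). The SoS kernel of [1] is one period of $p$:

$$
g(t)=\begin{cases}p(t),&-\tau/2\le t<\tau/2,\\0,&\text{otherwise.}\end{cases} \tag{10}
$$

Its periodization is $p$, so it satisfies the kernel condition in (3). The endpoints matter for Dirac pulses. Giving weight $1/2$ to both endpoints works equally well.

The coefficients can be tuned against noise. Let $T=\tau/N$ with $N\ge M$, and consider the model of [1],

$$
\mathbf y=\sum_{k\in\mathcal K}b_kX[k]\,\mathbf v_k+\mathbf w,\qquad \mathbf v_k=(\zeta^{kn})_{n=0}^{N-1},\qquad \sum_{k\in\mathcal K}|b_k|^2=1. \tag{11}
$$

Up to scaling and conjugation of the $b_k$, this is (8) with added noise. Zero coefficients are now allowed. The noise $\mathbf w$ is zero-mean and white, has variance $\sigma^2>0$, and is uncorrelated with the signal. The amplitudes are zero-mean and uncorrelated, have variance $\sigma_a^2>0$, and are independent of the delays. Each delay is uniform on $[0,\tau)$. Put

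$$
\eta_k=L\sigma_a^2|H(k\omega_0)|^2/\tau^2>0,\qquad \nu=\sigma^2/N.
$$

**Theorem 2.** *The mean-squared error (MSE) of linear estimation of $(X[k])_{k\in\mathcal K}$ from (11) is minimized by*

$$
|b_k|^2=\nu\Big(\frac1\theta-\frac1{\eta_k}\Big)_+, \tag{12}
$$

*where $\theta>0$ is the unique number for which these values sum to one.*

The proof is in the Appendix. To recover the form in [1], set $\lambda=\theta^2/\nu$ and $|\tilde h_k|^2=\eta_k$. Relabel so that $\eta_1\le\dots\le\eta_M$, and let $m$ be the number of $\eta_i$ below $\theta$. Summing (12) gives

$$
\sqrt\lambda=\frac{(M-m)\sqrt{N/\sigma^2}}{N/\sigma^2+\sum_{i>m}1/\eta_i}.
$$

If all the $\eta_k$ are equal, as for Dirac pulses, then (12) gives $|b_k|^2=1/M$.

## III. Finite Stream of Pulses

Let $h$ be supported in $[-R/2,R/2]$. We now sample $\tilde x$ itself, at instants $nT\in[0,\tau)$ with $T>0$. Since $|t_l-nT|<\tau$, every $t$ in the support of $\tilde x$ satisfies $|t-nT|<\tau+R/2$. Hence, if

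$$
s(t)=p(t)\qquad\text{for }|t|<\tau+R/2, \tag{13}
$$

then $\langle s(t-nT),\tilde x(t)\rangle=\langle p(t-nT),\tilde x(t)\rangle$, which is (8). Condition (4) holds because $(M-1)T\le(N-1)T<\tau$. Steps 1 and 2 now apply unchanged.

The kernel used in [1] is

$$
g_r(t)=\sum_{m=-r}^{r}g(t+m\tau),\qquad r=\Big\lceil\frac{R/\tau+3}{2}\Big\rceil-1.
$$

It equals $p$ for $|t|<(r+\frac12)\tau$. Since $r\ge(R/\tau+1)/2$, it satisfies (13). We have proved the following.

**Theorem 3.** *Let $h$ be supported in $[-R/2,R/2]$, with $H(k\omega_0)\neq0$ on a set $\mathcal K$ of consecutive integers. Let $s$ be $g_r$, or any kernel satisfying (13) with $p$ as in (7). If $N\ge|\mathcal K|\ge2L$, $T>0$ and $(N-1)T<\tau$, then the samples $\langle s(t-nT),\tilde x(t)\rangle$, $n=0,\dots,N-1$, uniquely determine $\tilde x$.*

## IV. Infinite Stream of Pulses

Consider a stream $\xi(t)=\sum_{l\in\mathbb Z}a_lh(t-t_l)$ made of bursts. As in [1], each burst has at most $L$ delays in a known window $[\beta_i,\beta_i+\tau)$, and spacing is measured between windows. Let $h$ and $\mathcal K$ be as in Theorem 3, with $M\ge 2L$. Take $0<T\le\tau/M$, so that each window contains $M$ consecutive sampling instants and (4) holds.

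Suppose that $s$ satisfies (13) and vanishes for $|t|>W/2$, and that the spacing exceeds $(W+R)/2$. An instant in one window is then farther than $W/2$ from the support of every other burst. Its sample involves only its own burst, so it is given by (8), as in Section III. Distinct delays in one window have distinct nodes, and Lemma 1 allows any block of consecutive integers. Steps 1 and 2 therefore determine each burst.

**Theorem 4.** *Under these assumptions, the samples $\langle s(t-nT),\xi(t)\rangle$, $n\in\mathbb Z$, uniquely determine $\xi$. In particular, for $s=g_r$ it suffices that the spacing exceed $((2r+1)\tau+R)/2$, which is $3\tau/2$ for Dirac pulses.*

Cutting $p$ off at the ends of the interval in (13) gives $W=2\tau+R$. For that kernel, a spacing greater than $\tau+R$ suffices.

## V. Related Work

### A. Periodic Case

Table I lists what the proofs require. The treatments in [1], [5], [6] cite spectral estimation for the passage from Fourier coefficients to pulses. Accounts of that passage, such as [7] and [8], show that the data determine the annihilating polynomial. In our proof this nonlinear stage is absent, because after subtraction it is a second instance of the linear stage.

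**Table I. Ingredients of the proofs**

| Step | Proof in [1], completed as in [7] | Present proof |
|---|---|---|
| Formula for the samples | Poisson summation and termwise filtering of an infinite series | Periodized kernel and a finite sum |
| Samples to Fourier coefficients | Left inverse of a Vandermonde matrix | Lemma 1 in $n$ |
| Fourier coefficients to pulses | Toeplitz rank theorem, root finding and a second Vandermonde system | Lemma 1 in $k$ |
| Finite streams | Truncation and rearrangement of the periodic sum | Equation (13) |
| Optimal coefficients | Formula for the optimal linear MSE, matrix inversion lemma and KKT conditions | Cauchy–Schwarz and arithmetic–geometric mean inequalities |

The gain in Theorem 1 is in length and prerequisites. We do not claim a new algebraic mechanism. Identity (5) underlies Prony's method [9], and the polynomial in Lemma 1 is Lagrange's. The lemma is equivalent to the nonsingularity of a Vandermonde matrix, and its version for the discrete Fourier transform appears in Donoho and Stark [10]. Subtracting two candidates is the standard injectivity test for unions of subspaces [11]. It is combined with Vandermonde matrices, for sparse vectors, in [12, Section 2.2]. The passage from (3) to (7) is of the Strang–Fix type used in [3], [4].

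The one algebraic fact that remains cannot be avoided. Suppose that a sum of $2L$ exponentials with distinct nodes on the unit circle vanishes on a block $\mathcal K$ of $2L$ integers. Split its terms into two groups of $L$, and negate one group. By (8), the corresponding Dirac streams have the same samples, so Theorem 1 forces all coefficients to vanish. Every proof of Theorem 1 thus proves this case of Lemma 1.

### B. Finite and Infinite Streams

A sufficiently long SoS kernel acts on a time-limited signal as a trigonometric polynomial does. This observation is stated in [5, Section II-C], and more general compactly supported kernels are constructed in [4]. Sections III and IV combine it with the proof of Theorem 1.

### C. Noisy Case

Allocations of the form (12) are classical in linear transceiver design [13]. The proof in [1] first eliminates the estimator and then optimizes the kernel. Ours bounds both together, replacing two quadratic penalties by a penalty on a product. The same device is known to relate ridge penalties to the lasso [14].

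## VI. Conclusions

The sampling theorem of [1] follows from the sample formula (8) and two uses of the identity (5). Finite and infinite streams lead to the same formula, so they need no further uniqueness argument. The optimal kernel coefficients follow from a direct lower bound that is attained by a scaled matched filter.

## Appendix: Proof of Theorem 2

As a function of $1/\theta$, the sum of the values in (12) is continuous, is zero up to $1/\max_k\eta_k$, and then increases strictly to infinity. Hence $\theta$ exists and is unique. Put $\lambda=\theta^2/\nu$.

The assumptions give $E[a_la_{l'}^*]=\sigma_a^2\delta_{ll'}$ and $E[z_l^{k-i}]=\delta_{ki}$. By (9) and independence, $E\{X[k]X^*[i]\}=\eta_k\delta_{ki}$.

Take any coefficients with $\sum_k|b_k|^2=1$ and any linear estimate $\mathbf f_k^H\mathbf y$ of $X[k]$. Put $\alpha_k=\mathbf f_k^H\mathbf v_k$. The mean-squared error of this estimate is

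$$
e_k=\eta_k|1-\alpha_kb_k|^2+\sum_{i\ne k}\eta_i|b_i\mathbf f_k^H\mathbf v_i|^2+\sigma^2\|\mathbf f_k\|^2\ \ge\ \eta_k|1-\alpha_kb_k|^2+\nu|\alpha_k|^2, \tag{14}
$$

because $|\alpha_k|^2\le N\|\mathbf f_k\|^2$ by Cauchy–Schwarz. With $\rho=|\alpha_kb_k|$ we have $|1-\alpha_kb_k|\ge|1-\rho|$ and $\nu|\alpha_k|^2+\lambda|b_k|^2\ge2\theta\rho$. Therefore

$$
e_k+\lambda|b_k|^2\ \ge\ \eta_k(1-\rho)^2+2\theta\rho\ \ge\ \eta_k(1-\rho_k)^2+2\theta\rho_k, \tag{15}
$$

where $\rho_k=(1-\theta/\eta_k)_+$ minimizes the quadratic over $\rho\ge0$. Summing over $k$ gives

$$
\mathrm{MSE}\ \ge\ \sum_{k\in\mathcal K}\big[\eta_k(1-\rho_k)^2+2\theta\rho_k\big]-\lambda. \tag{16}
$$

The right side depends on neither the coefficients nor the estimator.

Now choose $b_k$ as in (12) and $\mathbf f_k=\theta b_k\mathbf v_k/\sigma^2$. The $\mathbf v_k$ are orthogonal, since $T=\tau/N$ and $N\ge M$, so (14) is an equality. Also $\alpha_k=\theta b_k^*/\nu$, which gives $\alpha_kb_k=\rho_k$ and $\nu|\alpha_k|^2=\lambda|b_k|^2$. Both inequalities in (15) are then equalities, and (16) is attained. ∎

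The lower bound used only $\|\mathbf v_k\|^2=N$. It therefore also shows that no choice of $N$ nonuniform sampling instants gives a smaller MSE.

## References

[1] R. Tur, Y. C. Eldar and Z. Friedman, "Innovation rate sampling of pulse streams with application to ultrasound imaging," *IEEE Trans. Signal Process.*, vol. 59, no. 4, 2011. arXiv:1003.2822.

[2] M. Vetterli, P. Marziliano and T. Blu, "Sampling signals with finite rate of innovation," *IEEE Trans. Signal Process.*, vol. 50, no. 6, 2002.

[3] P. L. Dragotti, M. Vetterli and T. Blu, "Sampling moments and reconstructing signals of finite rate of innovation: Shannon meets Strang–Fix," *IEEE Trans. Signal Process.*, vol. 55, no. 5, 2007.

[4] S. Mulleti and C. S. Seelamantula, "Paley–Wiener characterization of kernels for finite-rate-of-innovation sampling," *IEEE Trans. Signal Process.*, vol. 65, no. 22, 2017.

[5] S. Mulleti, H. Zhang and Y. C. Eldar, "Learning to sample: Data-driven sampling and reconstruction of FRI signals," arXiv:2106.14500.

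[6] H. Naaman, S. Mulleti and Y. C. Eldar, "FRI-TEM: Time encoding sampling of finite-rate-of-innovation signals," arXiv:2106.05564.

[7] P. L. Dragotti and Y. M. Lu, "On sparse representation in Fourier and local bases," arXiv:1310.6011.

[8] B. Diederichs, M. N. Kolountzakis and E. Papageorgiou, "How many Fourier coefficients are needed?" arXiv:2107.10348.

[9] G. R. de Prony, "Essai expérimental et analytique," *Journal de l'École Polytechnique*, vol. 1, 1795.

[10] D. L. Donoho and P. B. Stark, "Uncertainty principles and signal recovery," *SIAM J. Appl. Math.*, vol. 49, no. 3, 1989.

[11] Y. M. Lu and M. N. Do, "A theory for sampling signals from a union of subspaces," *IEEE Trans. Signal Process.*, vol. 56, no. 6, 2008.

[12] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[13] K.-H. Lee and D. P. Petersen, "Optimal linear coding for vector channels," *IEEE Trans. Commun.*, vol. 24, no. 12, 1976.

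[14] P. D. Hoff, "Lasso, fractional norm and structured sparse estimation using a Hadamard product parametrization," *Comput. Statist. Data Anal.*, vol. 115, 2017.
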